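\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}

\newenvironment{itemlist}
 {\begin{list}{$\bullet$}{\setlength{\topsep}{.5ex}\setlength{\itemsep}{.5ex}
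  \setlength{\leftmargin}{2.5ex}\setlength{\labelwidth}{1.5ex}}}
 {\end{list}}

\begin{document}
\sloppy

\title{Adiabatic Fredholm Theory via the Inverse Function Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the finite dimensional reduction theorem of Bottman and Wehrheim for adiabatic Fredholm families, in every regularity class. It applies the classical inverse function theorem once, in a product over all values of the adiabatic parameter, and never computes a derivative of a solution map. Several regularity assumptions turn out to be superfluous.
Moreover, we show by finite dimensional examples that the printed statement is false without two amendments, both of which the original argument uses tacitly. It is the amended statement that we prove.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{2}
\tableofcontents
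}

\section{Introduction}

This paper simplifies the proof of the main theorem of adiabatic Fredholm theory \cite[Theorem~1.8]{BW}, which provides finite dimensional models for the solution spaces of a degenerating family of elliptic PDEs. Two degenerations motivate the theory.

\begin{example} \label{ex:adiabatic}
\leavevmode
\begin{itemlist}
\item[{\bf [AF]}]
Anti-self-dual instantons turn into holomorphic curves in a space of flat connections when a surface in their domain is collapsed. This underlies the proof of the Atiyah-Floer conjecture for mapping tori in \cite{DS}.
\item[{\bf [QF]}]
When one strip of a pseudoholomorphic quilt shrinks to width zero, the two adjacent Lagrangian correspondences are replaced by their geometric composition \cite{WW}.
\end{itemlist}
\end{example}

These works match up isolated, transversely cut out solutions. To allow for any index and for obstructions, with a view towards the symplectic $(A_\infty,2)$-category \cite{BW2}, Bottman and Wehrheim introduced {\bf adiabatic Fredholm families}. Such a family consists of maps $\cF_\eps:\cV_\Gamma\to\Omega$ from a subset of a fixed vector space $\Gamma$ to a fixed vector space $\Omega$, where $\eps$ ranges over a pointed topological space $(\Delta,0)$. Both vector spaces carry norms $\|\cdot\|_\eps\geq\|\cdot\|_0$, in which the maps obey $\eps$-independent estimates. The linearization $\rD\cF_0(0)$ has finite dimensional kernel $\fK$ and cokernel $\fC$, and a projection $\pi_\fK:\Gamma\to\fK$ is part of the data. For a neighbourhood $\Delta_\sigma\subset\Delta$ of $0$, the sets of interest are\footnote{
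In \cite{BW} these sets are defined in the completions of $\Gamma$. This adds no zeros, by the regularizing property in Definition~\ref{def:regular}.}
$$
\cZ(\delta) \,:=\; \bigl\{ (\eps,\gamma)\in\Delta_\sigma\times\cV_\Gamma \,\big|\, \cF_\eps(\gamma)=0,\ \|\gamma\|_\eps<\delta \bigr\}
\;\subset\; \Delta\times(\Gamma,\|\cdot\|_0).
$$
For a $\cC^\ell$-regular family, \cite[Theorem~1.8]{BW} asserts that some $\cZ(\delta_\sigma)$ is homeomorphic to the zero set of a map $f:\Delta_\sigma\times\cV_\fK\to\fC$, with $\cV_\fK\subset\fK$ open, whose $\fK$-differentials up to order $\ell$ are continuous.

In this form the assertion is false, so we make two amendments. Neither can be omitted, as \S\ref{examples} shows, and both are implicit in the original proof.
\begin{itemlist}
\item[(a)]
We assume that a solution which is small in the $\eps_0$-norm is also small in the $\eps$-norm for $\eps$ near $\eps_0$. This is the [Persistence of Smallness] of Definition~\ref{def:persistence}.
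It is used in the step ``Adiabatic $\cC^0$ Regularity'' of the proof of \cite[Theorem~4.10]{BW}, where a solution for $\eps_0$ is inserted into a contraction estimate that holds only on a small $\eps$-ball.
In fact it is {\it equivalent} to the conclusion of that step (Remark~\ref{rmk:converse}), so it excludes no family for which the original argument is valid.
\item[(b)]
We add the condition $\pi_\fK(\gamma)\in\cV_\fK$ to the description of the image. This condition appears in \cite[Theorem~4.10]{BW} and is lost in the passage to \cite[Corollary~4.12]{BW}.
\end{itemlist}
Our remaining assumptions, which we call weak $\cC^\ell$ regularity, are a subset of those in \cite{BW}.

\begin{theorem} \label{thm:charts}
Let $0\leq\ell\leq\infty$, and let $(\cF_\eps)_{\eps\in\Delta}$ be a weakly $\cC^\ell$-regular adiabatic Fredholm family with {\rm [Persistence of Smallness]}; see Definitions~\ref{def:fredholm}, \ref{def:regular}, \ref{def:persistence}.
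Let $\psi$ be a homeomorphism from $\bigcup_{\eps\in\Delta}\{\eps\}\times\cF_\eps^{-1}(0)$ onto an open subset of a topological space $\ol\cM$.
Then there are open neighbourhoods $\Delta_\sigma\subset\Delta$ and $\cV_\fK\subset\fK$ of $0$, a constant $\delta_\sigma>0$, and a map
$$
f:\Delta_\sigma\times\cV_\fK\to\fC, \qquad (\eps,\fk)\mapsto f_\eps(\fk)
$$
with the following properties.
\begin{itemlist}
\item[\rm(i)]
There is a homeomorphism
$$
\phi\,:\; f^{-1}(0)\;\overset{\sim}{\to}\; \cZ(\delta_\sigma)\cap\bigl\{(\eps,\gamma)\,\big|\,\pi_\fK(\gamma)\in\cV_\fK\bigr\}
$$
with inverse $(\eps,\gamma)\mapsto(\eps,\pi_\fK(\gamma))$. Thus $\psi_f:=\psi\circ\phi:f^{-1}(0)\to\ol\cM$ is a homeomorphism onto its image.
For every sufficiently small $\delta'>0$, the map $\phi$ takes a neighbourhood of $(0,0)$ in $f^{-1}(0)$ onto exactly $\cZ(\delta')$.
\item[\rm(ii)]
Each $f_\eps$ is $\cC^\ell$, and for every integer $0\leq k\leq\ell$ the following map is continuous:
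$$
\Delta_\sigma\times\cV_\fK\to\cL^k(\fK^k,\fC),\qquad (\eps,\fk)\mapsto\rD^kf_\eps(\fk).
$$
\end{itemlist}
Without {\rm [Persistence of Smallness]}, $\phi$ is still a bijection with continuous inverse, each $f_\eps$ is still $\cC^\ell$, and {\rm(ii)} holds as soon as $\eps\mapsto f_\eps(\fk)$ is continuous for every $\fk$.
\end{theorem}

\begin{rmk}[What is simplified]
The only earlier proof that we know of is the one in \cite{BW}. Most of it is an induction on iterated tangent maps, which expands all derivatives of the inverse linearizations and of the solution maps, and tracks their bounds and moduli of continuity. Two observations replace this induction.

First, estimates that are uniform in $\eps$ say that the nonlinear terms of the family form {\it one} $\cC^\ell$ map between Banach spaces of bounded $\eps$-indexed families. Hence the classical inverse function theorem produces $f$ as a $\cC^\ell$ map from $\cV_\fK$ to the Banach space of bounded functions $\Delta_\sigma\to\fC$.
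Second, the continuous functions form a closed subspace of this space, and a map with values in a closed subspace has all of its derivatives there. So continuity in $\eps$ has to be checked only for $f$ itself.

As a by-product, the assumptions of \cite{BW} on tangent maps can be dropped; see Remark~\ref{rmk:unused}.
\end{rmk}

\begin{rmk}[Prior Results]
The stabilized equation, the linear estimate in \S\ref{inverses}, the contractions in \S\ref{contraction}, and the resulting maps $f$ and $\phi$ are those of \cite{BW}. We prove everything that we need about them.
Existence, uniqueness, and error estimates under $\eps$-uniform hypotheses are also familiar from singular perturbation theory; see e.g.\ \cite[Theorem~2.1]{NR}.
The device of solving a uniform family of problems at once in a space of bounded sections comes from hyperbolic dynamics \cite{HP}, \cite[Chapter~6]{Shub}, where relatives of Lemma~\ref{lem:product} are standard \cite{Irwin,Wells}.
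Our contribution is to use this device in place of the higher order analysis of \cite{BW}, and to correct the statement.
\end{rmk}

The definitions are collected in \S\ref{families}, along with a lemma on products. The counterexamples in \S\ref{examples} are independent of the proof, which is given in \S\ref{proofs}: we invert the stabilized linearizations in \S\ref{inverses}, estimate the nonlinear terms in \S\ref{contraction}, solve the stabilized equations for all $\eps$ at once in \S\ref{solution}, and read off the theorem in \S\ref{reduction}.

\section{Adiabatic Fredholm Families} \label{families}

This section recalls the hypotheses of \cite{BW}, under the names used there. Differentials are taken in the sense of Fr\'echet, and $\cL^k(X^k,Y)$ is the normed space of bounded $k$-linear maps, which is $Y$ for $k=0$. A {\bf modulus} is a nondecreasing continuous function $[0,\infty)\to[0,\infty)$ that vanishes at $0$.

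\begin{definition}[{\cite[Definition~2.1]{BW}}] \label{def:fredholm}
The data of an {\bf adiabatic Fredholm family} are
\begin{itemize}
\item a topological space $\Delta$ with base point $0$;
\item real vector spaces $\Gamma,\Omega$, each with norms $\|\cdot\|_\eps$ for $\eps\in\Delta$ and completions $\ol\Gamma_\eps,\ol\Omega_\eps$;
\item a convex set $\cV_\Gamma\subset\Gamma$ with $0\in\cV_\Gamma$, and maps $\cF_\eps:\cV_\Gamma\to\Omega$ for $\eps\in\Delta$;
\item finite dimensional subspaces $\fK\subset\Gamma$ and $\fC\subset\Omega$, normed by $|\cdot|:=\|\cdot\|_0$, and a linear projection $\pi_\fK$ of $\Gamma$ onto $\fK$;
\item constants $C_0,C_1,C_\fC>0$, a modulus $c$, and a continuous $c_\Delta:\Delta\to[0,\infty)$ with $c_\Delta(0)=0$.
\end{itemize}
We also write $\|\cdot\|_\eps$ for the induced operator norms. The following must hold for all $\eps\in\Delta$, $\gamma\in\Gamma$, $\gamma_0\in\cV_\Gamma$, and $\fc\in\fC$.
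\begin{itemlist}
\item[{\bf[Openness of Domain]}] $\cV_\Gamma$ is open with respect to $\|\cdot\|_0$.
\item[{\bf[Lower Bound on Norms]}] $\|\cdot\|_0\leq\|\cdot\|_\eps$ on both $\Gamma$ and $\Omega$.
\item[{\bf[Fibrewise $\cC^1$ Regularity]}] In the $\eps$-norms, $\cF_\eps$ is differentiable, and $\cF_\eps$ and $\rD\cF_\eps$ are uniformly continuous.
\item[{\bf[Fredholm \& Index]}] The continuous extension $D_\eps:\ol\Gamma_\eps\to\ol\Omega_\eps$ of $\rD\cF_\eps(0)$ is Fredholm with $\ind D_\eps=\ind D_0$. Moreover, $\ker D_0=\fK$ and $\coker D_0\simeq\fC$.
\item[{\bf[$\eps=0$ Fredholm Estimate]}] $|\fc|+\|\gamma\|_0\leq C_0\bigl(|\pi_\fK(\gamma)|+\|D_0\gamma-\fc\|_0\bigr)$.
\item[{\bf[Uniform Fredholm-ish Estimate]}] $\|\gamma\|_\eps\leq C_1\bigl(\|D_\eps\gamma\|_\eps+\|\gamma\|_0\bigr)$.
\item[{\bf[Uniform Cokernel Bound]}] $\|\fc\|_\eps\leq C_\fC|\fc|$.
\item[{\bf[Quadratic-ish Estimate]}] $\|\rD\cF_\eps(\gamma_0)-\rD\cF_\eps(0)\|_\eps\leq c(\|\gamma_0\|_\eps)$.
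\item[{\bf[Continuity of Derivatives at $0$]}] $\|D_\eps\gamma-D_0\gamma\|_0\leq c_\Delta(\eps)\|\gamma\|_\eps$.
\item[{\bf[Near-Solution]}] $\cF_0(0)=0$, and $\|\cF_\eps(0)\|_\eps\to0$ as $\eps\to0$.
\end{itemlist}
\end{definition}

\subsection{Extension to Completions and Products}

Being uniformly continuous, $\cF_\eps$ has a continuous extension $\ol\cF_\eps:\cV_{\ol\Gamma,\eps}\to\ol\Omega_\eps$, where $\cV_{\ol\Gamma,\eps}$ is the interior of the closure of $\cV_\Gamma$ in $\ol\Gamma_\eps$. We will differentiate such extensions for all $\eps$ simultaneously.
The {\bf bounded product} of Banach spaces $(E_i)_{i\in I}$ is the Banach space of families $\mathbf x=(x_i)_{i\in I}$ with $x_i\in E_i$ and $\|\mathbf x\|:=\sup_i\|x_i\|<\infty$.

\begin{lemma} \label{lem:product}
Let $X_i,Y_i$ be normed spaces for $i\in I$, and let $\mathbb X,\mathbb Y$ be the bounded products of their completions $\ol X_i,\ol Y_i$. Let $N_i$ be $\cC^\ell$ maps from the open $\delta$-ball of $X_i$ to $Y_i$, where $\ell<\infty$. Suppose that there are a constant $M$ and a modulus $\mu$ such that
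$$
\|\rD^kN_i(0)\|\leq M,\qquad \|\rD^kN_i(x')-\rD^kN_i(x)\|\leq\mu(\|x'-x\|)
$$
for all $i,x,x'$ and $0\leq k\leq\ell$. Then the continuous extensions $\ol N_i$ define a $\cC^\ell$ map $\mathbf N(\mathbf x):=(\ol N_i(x_i))_{i\in I}$ from the open $\delta$-ball of $\mathbb X$ to $\mathbb Y$.
\end{lemma}

\begin{proof}
Bounded multilinear maps extend to completions with the same norm. So $\rD^kN_i$ is a uniformly continuous map to the Banach space $\cL^k(\ol X_i^k,\ol Y_i)$, and it has a continuous extension $A_i^k$ to the open $\delta$-ball of $\ol X_i$. For $x$ and $x+h$ in this ball we have
\begin{align*}
\|A_i^k(x+h)-A_i^k(x)\| &\leq\mu(\|h\|) && (k\leq\ell),\\
\|A_i^k(x+h)-A_i^k(x)-A_i^{k+1}(x)(h,\cdot)\| &\leq\mu(\|h\|)\,\|h\| && (k<\ell).
\end{align*}
Indeed, for $x,h\in X_i$ these are the hypothesis and its consequence by the mean value inequality, and the general case follows by continuity.
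Since $\|A_i^k(x)\|\leq M+\mu(\delta)$, the maps $A_i^k(x_i)$ act componentwise to define $\mathbf A^k(\mathbf x)\in\cL^k(\mathbb X^k,\mathbb Y)$, with $\mathbf A^0=\mathbf N$. Taking suprema over $i$ gives the same two inequalities for $\mathbf A^k$. They say that $\mathbf A^k$ is continuous for $k\leq\ell$ and has differential $\mathbf A^{k+1}$ for $k<\ell$.
\end{proof}

\subsection{Regularity Properties} \label{regularity}

We call $\gamma\in\cV_\Gamma$ an {\bf $\eps$-solution modulo $\fC$} if $\cF_\eps(\gamma)\in\fC$.

\begin{definition} \label{def:regular}
For $0\leq\ell\leq\infty$, an adiabatic Fredholm family is {\bf weakly $\cC^\ell$-regular} if it has the following properties.
\begin{itemlist}
\item[{\bf[Regularizing]}] If $\gamma\in\cV_{\ol\Gamma,\eps}$ and $\ol\cF_\eps(\gamma)\in\fC$, then $\gamma\in\cV_\Gamma$.
\item[{\bf[Pointwise Continuity]}] For every $\eps_0\in\Delta$ and every $\eps_0$-solution $\gamma$ modulo $\fC$ we have $\|\cF_\eps(\gamma)-\cF_{\eps_0}(\gamma)\|_\eps\to0$ as $\eps\to\eps_0$.
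\item[{\bf[Uniform $\cC^\ell$ Bounds]}] Each $\cF_\eps$ is $\cC^\ell$ in the $\eps$-norms. For each integer $1\leq k\leq\ell$ there is a modulus $c^k_\cF$ with
$$
\|\rD^k\cF_\eps(\gamma')-\rD^k\cF_\eps(\gamma)\|_\eps\leq c^k_\cF(\|\gamma'-\gamma\|_\eps)
\qquad\forall\,\eps\in\Delta,\ \gamma,\gamma'\in\cV_\Gamma,
$$
and for each integer $2\leq k\leq\ell$ we have $\sup_\eps\|\rD^k\cF_\eps(0)\|_\eps<\infty$.
\end{itemlist}
\end{definition}

\begin{rmk} \label{rmk:unused}
All of this is part of adiabatic $\cC^\ell$ regularity \cite[Definition~2.13]{BW}. That notion requires in addition
\begin{itemlist}
\item the regularizing property for all right hand sides in $\Omega$, as well as for the tangent map $\rT\cF_\eps(\gamma,\xi)=(\cF_\eps(\gamma),\rD\cF_\eps(\gamma)\xi)$ and its iterate $\rT^\ell\cF_\eps$;
\item the convergence $\|\rT^\ell\cF_\eps(\ul\gamma)-\rT^\ell\cF_{\eps_0}(\ul\gamma)\|_\eps\to0$ as $\eps\to\eps_0$, whenever all components of $\rT^\ell\cF_{\eps_0}(\ul\gamma)$ lie in $\fC$;
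\item the bound $\sup_\eps\|\rD\cF_\eps(0)\|_\eps<\infty$ if $\ell\geq1$.
\end{itemlist}
Our proof uses none of these.
\end{rmk}

\begin{definition} \label{def:persistence}
An adiabatic Fredholm family has {\bf[Persistence of Smallness]} if for every $r>0$ there are $\rho>0$ and a neighbourhood $\Delta'\subset\Delta$ of $0$ with the following property. If $\eps_0\in\Delta'$ and $\gamma$ is an $\eps_0$-solution modulo $\fC$ with $\|\gamma\|_{\eps_0}<\rho$, then $\|\gamma\|_\eps<r$ for all $\eps$ in some neighbourhood of $\eps_0$, which may depend on $\gamma$.
\end{definition}

\begin{rmk}[Checking the condition]
It suffices to have a constant $C$ such that $\limsup_{\eps\to\eps_0}\|\gamma\|_\eps\leq C\|\gamma\|_{\eps_0}$ for all $\eps_0$ and all $\eps_0$-solutions $\gamma$ modulo $\fC$.
In the description of Example~\ref{ex:adiabatic}~[QF] in \cite[\S3.1]{BW}, the norms are continuous in $\eps>0$, so only $\eps_0=0$ is in question. There the condition amounts to an elliptic estimate: solutions on the non-shrinking strip that are small in $H^{3/2}$ must be small in $H^2$. We expect this to hold, but do not verify it here.
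\end{rmk}

\section{Examples} \label{examples}

This section shows that amendments (a) and (b) are both needed. In each example $\Delta=[0,1]$, $\cV_\Gamma=\Gamma$, and $\ol\cM$ is the zero set of the family itself. The zero set of a continuous map on an open subset of $[0,1]\times\fK$ is locally compact. So it suffices to show that $\cZ(\delta)$ is not locally compact, whichever $\delta>0$ and neighbourhood $\Delta_\sigma$ of $0$ are chosen.

\subsection{Solutions that Leave the Small Ball}

Let $\Gamma=\bR^2$, $\Omega=\bR$, and $g(s)=e^{-1/s^2}$ with $g(0)=0$. Define
\begin{align*}
\cF_0(s,x)&=x-g(s), & \|(s,x)\|_0&=|s|+|x|, & \|\omega\|_0&=|\omega|,\\
\cF_\eps(s,x)&=x\,e^{-x^2/\eps^2}, & \|(s,x)\|_\eps&=|s|+|x|/\eps, & \|\omega\|_\eps&=|\omega|/\eps \qquad(\eps>0),
\end{align*}
and set $\fK=\bR\times\{0\}$, $\pi_\fK(s,x)=(s,0)$, $\fC=\{0\}$. We claim that this family satisfies all hypotheses of \cite[Theorem~1.8]{BW}, for every $\ell$.

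Each $D_\eps$ is the map $L(s,x)=x$, of norm $1$. So the linear conditions hold with $C_0=C_1=C_\fC=1$ and $c_\Delta=0$. Also $\cF_\eps(0)=0$, and all regularizing properties are trivial in finite dimensions.
For $\eps>0$, the isometric rescalings $y=x/\eps$ and $\omega\mapsto\omega/\eps$ turn $\cF_\eps$ into the fixed function $y\,e^{-y^2}$. All derivatives of this function and of $g$ are bounded, which gives the required bounds and moduli.

It remains to check the convergence of $\rT^\ell\cF_\eps(\ul\gamma)$ in Remark~\ref{rmk:unused}, which for $\ell=0$ is [Pointwise Continuity]. It is clear for $\eps_0>0$. So suppose that $\rT^\ell\cF_0(\ul\gamma)=0$. Then $\ul\gamma$ has a base point of the form $(s,g(s))$.
If $s\neq0$, then $g(s)\neq0$, so at this point $\cF_\eps$ and all of its derivatives decay faster than any power of $\eps$. Hence $\|\rT^\ell\cF_\eps(\ul\gamma)\|_\eps\to0$.
If $s=0$, then $\rT^\ell L(\ul\gamma)=\rT^\ell\cF_0(\ul\gamma)=0$, because $g$ vanishes to infinite order at $0$. For $\eps>0$ we have $\cF_\eps=h_\eps\circ L$ with $h_\eps(0)=0$, so the chain rule gives $\rT^\ell\cF_\eps(\ul\gamma)=\rT^\ell h_\eps(0)=0$. This proves the claim.

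Now any neighbourhood of the origin in $\cZ(\delta)$ contains, for some $s\neq0$, the points $(\eps,(s,0))$ for all small $\eps>0$. Their limit $(0,(s,0))$ is not a zero of the family. So the origin has no compact neighbourhood in $\cZ(\delta)$, and imposing $\pi_\fK(\gamma)\in\cV_\fK$ does not change this. [Persistence of Smallness] fails here, since $\|(s,g(s))\|_\eps\to\infty$ as $\eps\searrow0$ for every $s\neq0$.

\subsection{Balls that Jump}

Let $\Gamma=\fK=\bR$, $\Omega=\fC=\bR$, and $\cF_\eps=0$. Let all norms be the absolute value, except that $\|\gamma\|_\eps=2|\gamma|$ on $\Gamma$ for $\eps>0$. This family satisfies all hypotheses of \cite[Theorem~1.8]{BW} with $C_1=2$, and it has [Persistence of Smallness] with $\rho=r/2$. However,
$$
\cZ(\delta)\;=\;\bigl(\{0\}\times(-\delta,\delta)\bigr)\;\cup\;\bigl((\Delta_\sigma\smallsetminus\{0\})\times(-\tfrac\delta2,\tfrac\delta2)\bigr)
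$$
is not locally compact at $(0,\frac\delta2)$: every neighbourhood of this point accumulates at a missing point $(\eps,\frac\delta2)$. So one cannot ask both for a product domain $\Delta_\sigma\times\cV_\fK$ and for the image $\cZ(\delta)$. Theorem~\ref{thm:charts}~(i) provides either one.

\section{Proofs} \label{proofs}

This section derives Theorem~\ref{thm:charts} from the inverse function theorem for a single map of Banach spaces, in the following textbook form; see \cite[Chapter~XIV, \S1]{Lang}.

\begin{theorem} \label{thm:classical}
Let $U$ be the open $\delta$-ball of a Banach space $E$, and let $R:U\to E$ be $\frac12$-Lipschitz and $\cC^\ell$ for some $0\leq\ell\leq\infty$. Then for $\|y-R(0)\|<\delta/2$ the equation $w+R(w)=y$ has a unique solution $w\in U$, and this solution is a $\cC^\ell$ function of $y$.
\end{theorem}

Indeed, $w\mapsto y-R(w)$ is a contraction of the closed ball of radius $2\|y-R(0)\|$, and its fixed point is $2$-Lipschitz in $y$. For $\ell\geq1$, the operators ${\rm Id}+\rD R(w)$ are invertible since $\|\rD R(w)\|\leq\frac12$, so ${\rm Id}+R$ is a local $\cC^\ell$ diffeomorphism.

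From now on we fix a weakly $\cC^\ell$-regular adiabatic Fredholm family. We equip $W_\eps:=\fC\times\ol\Gamma_\eps$ and $\fK\times\ol\Omega_\eps$ with the norms $\|(\fc,\gamma)\|_\eps=|\fc|+\|\gamma\|_\eps$ and $\|(\fk,\omega)\|_\eps=|\fk|+\|\omega\|_\eps$.

\subsection{Uniform Inverses} \label{inverses}

The [$\eps=0$ Fredholm Estimate], applied to $\gamma-\pi_\fK(\gamma)$ and $\fc=0$, gives $\|\gamma-\pi_\fK(\gamma)\|_0\leq C_0\|D_0\gamma\|_0$. So with $C_\pi:=1+C_0\|D_0\|_0$ we have
\begin{equation} \label{eq:pi}
|\pi_\fK(\gamma)|\;\leq\;C_\pi\|\gamma\|_0\;\leq\;C_\pi\|\gamma\|_\eps\qquad\forall\,\gamma\in\Gamma.
\end{equation}
Thus $\pi_\fK$ extends to each $\ol\Gamma_\eps$, and we obtain bounded operators
$$
P_\eps:W_\eps\to\fK\times\ol\Omega_\eps,\qquad(\fc,\gamma)\mapsto\bigl(\pi_\fK(\gamma),D_\eps\gamma-\fc\bigr).
$$

\begin{lemma} \label{lem:inverses}
There are $C_Q>0$ and an open neighbourhood $\Delta_Q\subset\Delta$ of $0$ such that $P_\eps$ has an inverse $Q_\eps$ of norm at most $C_Q$ for all $\eps\in\Delta_Q$.
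\end{lemma}

\begin{proof}
Let $w=(\fc,\gamma)\in\fC\times\Gamma$ and $C_2:=1+C_1+C_1C_\fC$. The [Uniform Fredholm-ish Estimate] and [Uniform Cokernel Bound] give
$$
\|w\|_\eps\;\leq\;|\fc|+C_1\bigl(\|D_\eps\gamma-\fc\|_\eps+C_\fC|\fc|+\|\gamma\|_0\bigr)\;\leq\;C_1\|P_\eps w\|_\eps+C_2\|w\|_0.
$$
The [$\eps=0$ Fredholm Estimate], [Continuity of Derivatives at $0$], and [Lower Bound on Norms] give
$$
\|w\|_0\;\leq\;C_0\|P_0w\|_0\;\leq\;C_0\|P_\eps w\|_\eps+C_0\,c_\Delta(\eps)\|w\|_\eps.
$$
On $\Delta_Q:=\{C_0C_2\,c_\Delta<\frac12\}$ these combine to $\|w\|_\eps\leq C_Q\|P_\eps w\|_\eps$ with $C_Q:=2(C_1+C_0C_2)$. By density this holds on all of $W_\eps$, so $P_\eps$ is injective. Moreover, $P_\eps$ is a finite rank perturbation of $(\fc,\gamma)\mapsto(0,D_\eps\gamma)$, hence Fredholm of index $\ind D_\eps+\dim\fC-\dim\fK=0$. So it is also surjective.
\end{proof}

\subsection{Contractions} \label{contraction}

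Fix $\delta=\delta_\sigma>0$ with $C_Q\,c(\delta)\leq\frac12$ and $\{\gamma\in\Gamma\,|\,\|\gamma\|_0<\delta\}\subset\cV_\Gamma$, and let $B_\eps\subset\ol\Gamma_\eps$ be the open $\delta$-ball. Its dense subset $B_\eps\cap\Gamma$ lies in $\cV_\Gamma$ by the [Lower Bound on Norms], so $B_\eps\subset\cV_{\ol\Gamma,\eps}$. For $\eps\in\Delta_Q$ we consider the stabilized map
$$
G_\eps:\fC\times B_\eps\to\fK\times\ol\Omega_\eps,\qquad(\fc,\gamma)\mapsto\bigl(\pi_\fK(\gamma),\ol\cF_\eps(\gamma)-\fc\bigr).
$$
In terms of the nonlinear part $N_\eps:=\ol\cF_\eps-D_\eps$ it satisfies
\begin{equation} \label{eq:R}
Q_\eps\circ G_\eps={\rm Id}+R_\eps,\qquad\text{where}\quad R_\eps(\fc,\gamma):=Q_\eps\bigl(0,N_\eps(\gamma)\bigr).
\end{equation}

\begin{lemma} \label{lem:contraction}
The map $N_\eps$ is $c(\delta)$-Lipschitz on $B_\eps$, the map $R_\eps$ is $\frac12$-Lipschitz, and
\begin{equation} \label{eq:key}
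\|w-w'\|_\eps\;\leq\;2C_Q\,\|G_\eps(w)-G_\eps(w')\|_\eps\qquad\forall\,w,w'\in\fC\times B_\eps.
\end{equation}
\end{lemma}

\begin{proof}
The [Quadratic-ish Estimate] gives $\|\rD N_\eps\|_\eps\leq c(\delta)$ on the convex set $B_\eps\cap\Gamma$. The Lipschitz bounds follow by the mean value inequality, density, and the choice of $\delta$. Now \eqref{eq:R} yields $\frac12\|w-w'\|_\eps\leq\|Q_\eps(G_\eps(w)-G_\eps(w'))\|_\eps$.
\end{proof}

\subsection{Solution Maps} \label{solution}

Fix $0<\rho\leq\delta$, and set
$$
\eta:=\rho/(4C_Q),\qquad\cV_\fK:=\bigl\{\fk\in\fK\,\big|\,|\fk|<\eta\bigr\}.
$$
By [Near-Solution] there is an open neighbourhood $\Delta_\sigma\subset\Delta_Q$ of $0$ on which $\|\cF_\eps(0)\|_\eps\leq\eta$. If the family has [Persistence of Smallness], we take $\rho$ and $\Delta_\sigma$ so small that they serve as $\rho$ and $\Delta'$ for $r=\delta$. None of these choices depends on $\ell$. Let $\mathbb W$ be the bounded product of $(W_\eps)_{\eps\in\Delta_\sigma}$.

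\begin{lemma} \label{lem:solution}
For $(\eps,\fk)\in\Delta_\sigma\times\cV_\fK$, the equation $G_\eps(w)=(\fk,0)$ has a unique solution $\sigma_\eps(\fk)\in\fC\times B_\eps$. It lies in $\fC\times\cV_\Gamma$ and satisfies
\begin{equation} \label{eq:small}
\|\sigma_\eps(\fk)\|_\eps\;\leq\;2C_Q\bigl(|\fk|+\|\cF_\eps(0)\|_\eps\bigr)\;<\;\rho.
\end{equation}
Moreover, $\boldsymbol\sigma(\fk):=(\sigma_\eps(\fk))_{\eps\in\Delta_\sigma}$ defines a $\cC^\ell$ map $\boldsymbol\sigma:\cV_\fK\to\mathbb W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contraction}, the $R_\eps$ are the components of a $\frac12$-Lipschitz map $\mathbf R$ from the open $\delta$-ball of $\mathbb W$ to $\mathbb W$, with $\|\mathbf R(0)\|\leq C_Q\eta$.

The restrictions of the $N_\eps$ to $B_\eps\cap\Gamma$ satisfy the hypotheses of Lemma~\ref{lem:product} to each finite order up to $\ell$. For $k=0$ this follows from $\|N_\eps(0)\|_\eps\leq\eta$ and Lemma~\ref{lem:contraction}. For $k\geq1$ it follows from the [Uniform $\cC^\ell$ Bounds], because $\rD N_\eps=\rD\cF_\eps-\rD\cF_\eps(0)$. So the $N_\eps$ define a $\cC^\ell$ map $\mathbf N$. Then $\mathbf R$ is $\cC^\ell$ as well, since it is the composition of $\mathbf N$ with the bounded linear maps $(\fc_\eps,\gamma_\eps)_\eps\mapsto(\gamma_\eps)_\eps$ and $(\omega_\eps)_\eps\mapsto(Q_\eps(0,\omega_\eps))_\eps$.

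The bounded linear map $\mathbf y:\fK\to\mathbb W$, $\fk\mapsto(Q_\eps(\fk,0))_\eps$ satisfies $\|\mathbf y(\fk)-\mathbf R(0)\|<2C_Q\eta\leq\delta/2$ on $\cV_\fK$. So Theorem~\ref{thm:classical} provides a $\cC^\ell$ map $\boldsymbol\sigma$ from $\cV_\fK$ to the open $\delta$-ball of $\mathbb W$ with
$$
\boldsymbol\sigma(\fk)+\mathbf R(\boldsymbol\sigma(\fk))=\mathbf y(\fk).
$$
By \eqref{eq:R}, its components solve $G_\eps(\sigma_\eps(\fk))=(\fk,0)$. Uniqueness follows from \eqref{eq:key}, and so does \eqref{eq:small}, by taking $w'=0$. Finally, $\sigma_\eps(\fk)\in\fC\times\cV_\Gamma$ by the [Regularizing] property.
\end{proof}

The next lemma is the only step that uses [Pointwise Continuity] or [Persistence of Smallness].

\begin{lemma} \label{lem:continuity}
If the family has {\rm[Persistence of Smallness]}, then for all $(\eps_0,\fk_0)\in\Delta_\sigma\times\cV_\fK$
$$
\|\sigma_\eps(\fk)-\sigma_{\eps_0}(\fk_0)\|_\eps\longrightarrow0\qquad\text{as}\quad(\eps,\fk)\to(\eps_0,\fk_0).
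$$
\end{lemma}

\begin{proof}
Write $\sigma_{\eps_0}(\fk_0)=(\fc_0,\gamma_0)\in\fC\times\cV_\Gamma$. Then $\pi_\fK(\gamma_0)=\fk_0$, $\cF_{\eps_0}(\gamma_0)=\fc_0$, and $\|\gamma_0\|_{\eps_0}<\rho$. By the choice of $\rho$ we have $\gamma_0\in B_\eps$ for all $\eps$ near $\eps_0$. For these $\eps$ we may apply \eqref{eq:key} to obtain
$$
\|\sigma_\eps(\fk)-(\fc_0,\gamma_0)\|_\eps\;\leq\;2C_Q\bigl(|\fk-\fk_0|+\|\cF_\eps(\gamma_0)-\cF_{\eps_0}(\gamma_0)\|_\eps\bigr).
$$
The right hand side tends to $0$ by [Pointwise Continuity].
\end{proof}

\subsection{Finite Dimensional Reduction} \label{reduction}

The two components of the solution maps now provide $f$ and $\phi$.

\begin{proof}[Proof of Theorem~\ref{thm:charts}]
Write $\sigma_\eps(\fk)=:(f_\eps(\fk),\gamma_\eps(\fk))$, and set $\phi(\eps,\fk):=(\eps,\gamma_\eps(\fk))$ on $f^{-1}(0)$.

\smallskip\noindent
{\bf Zero Sets:}
Let $(\eps,\fk)\in\Delta_\sigma\times\cV_\fK$ and $\gamma\in B_\eps$. By Lemma~\ref{lem:solution},
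$$
\pi_\fK(\gamma)=\fk,\quad\ol\cF_\eps(\gamma)=0
\qquad\Longleftrightarrow\qquad
f_\eps(\fk)=0,\quad\gamma=\gamma_\eps(\fk),
$$
since both sides say that $G_\eps(0,\gamma)=(\fk,0)$. So $\phi$ is a bijection onto the set stated in (i). Its inverse $(\eps,\gamma)\mapsto(\eps,\pi_\fK(\gamma))$ is continuous by \eqref{eq:pi}. For $0<\delta'\leq\min\{\delta,\eta/C_\pi\}$, the image of $\phi$ contains $\cZ(\delta')$, again by \eqref{eq:pi}. The preimage of $\cZ(\delta')$ is a neighbourhood of $(0,0)$ in $f^{-1}(0)$ by \eqref{eq:small} and [Near-Solution].

\smallskip\noindent
{\bf Continuity:}
Under [Persistence of Smallness], Lemma~\ref{lem:continuity} and the [Lower Bound on Norms] show that $f$ and $\phi$ are continuous. This proves (i).

\smallskip\noindent
{\bf Differentials:}
Let $\mathbb B$ be the Banach space of bounded functions $\Delta_\sigma\to\fC$. Composing $\boldsymbol\sigma$ with the projection $\mathbb W\to\mathbb B$ gives a $\cC^\ell$ map $\mathbf f:\cV_\fK\to\mathbb B$. Evaluation at $\eps$ is a linear map ${\rm ev}_\eps:\mathbb B\to\fC$ of norm at most $1$. So $f_\eps={\rm ev}_\eps\circ\mathbf f$ is $\cC^\ell$, with $\rD^kf_\eps(\fk)={\rm ev}_\eps\circ\rD^k\mathbf f(\fk)$.

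Now suppose that $\eps\mapsto f_\eps(\fk)$ is continuous for each $\fk$, as we have just shown under [Persistence of Smallness]. Then $\mathbf f$ takes values in the closed subspace $\mathbb S\subset\mathbb B$ of continuous functions. That is, $q\circ\mathbf f=0$ for the quotient map $q:\mathbb B\to\mathbb B/\mathbb S$. Differentiating gives $q\circ\rD^k\mathbf f(\fk_0)=0$, so that
$$
\eps\;\mapsto\;\rD^kf_\eps(\fk_0)(v_1,\ldots,v_k)
$$
is continuous for all $\fk_0\in\cV_\fK$ and $v_1,\ldots,v_k\in\fK$. As $\fK$ is finite dimensional, $\eps\mapsto\rD^kf_\eps(\fk_0)$ is continuous in norm. Hence
$$
\|\rD^kf_\eps(\fk)-\rD^kf_{\eps_0}(\fk_0)\|\;\leq\;\|\rD^k\mathbf f(\fk)-\rD^k\mathbf f(\fk_0)\|+\|\rD^kf_\eps(\fk_0)-\rD^kf_{\eps_0}(\fk_0)\|\;\longrightarrow\;0
$$
as $(\eps,\fk)\to(\eps_0,\fk_0)$. This proves (ii) and the last sentence of the theorem.
\end{proof}

\begin{rmk}[Sharpness of amendment (a)] \label{rmk:converse}
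In \cite{BW}, the continuity of $f$ and $\phi$ is deduced from the assertion in \cite[Theorem~4.10]{BW} that
\begin{equation} \label{eq:BW}
\lim_{\eps\to\eps_0}\|\sigma_\eps(\fk)-\sigma_{\eps_0}(\fk)\|_\eps=0\qquad\text{for all $(\eps_0,\fk)$ near $(0,0)$.}
\end{equation}
By Lemma~\ref{lem:continuity}, this follows from [Persistence of Smallness]. Conversely, assume \eqref{eq:BW} and let $r>0$. By \eqref{eq:small} there is an open neighbourhood $\Delta'\times\cV'\subset\Delta_\sigma\times\cV_\fK$ of $(0,0)$ on which \eqref{eq:BW} holds and $\|\sigma_\eps(\fk)\|_\eps<r/2$. By \eqref{eq:pi} there is $0<\rho'\leq\delta$ such that $\|\gamma\|_0<\rho'$ implies $\pi_\fK(\gamma)\in\cV'$.
Let $\eps_0\in\Delta'$, and let $\gamma$ be an $\eps_0$-solution modulo $\fC$ with $\|\gamma\|_{\eps_0}<\rho'$. Then $\gamma=\gamma_{\eps_0}(\fk)$ for $\fk=\pi_\fK(\gamma)\in\cV'$, by the uniqueness in Lemma~\ref{lem:solution}. Therefore
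$$
\|\gamma\|_\eps\;\leq\;\|\sigma_\eps(\fk)\|_\eps+\|\sigma_\eps(\fk)-\sigma_{\eps_0}(\fk)\|_\eps\;<\;r
$$
for all $\eps$ near $\eps_0$. So [Persistence of Smallness] is equivalent to \eqref{eq:BW}.
\end{rmk}

\end{document}
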